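\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short existence proof for a degenerate system]{A short existence proof
for a degenerate diffusion system describing heat-conducting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the existence of global weak solutions to the
degenerate energy-transport system of Favre, J\"ungel, Schmeiser, and Zamponi.
The Laplacian is replaced by a difference quotient of the Neumann heat
semigroup. This yields an ordinary differential equation that keeps the entropy
inequality and the $H^{-1}$ estimate. A single limit is needed, and it uses
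neither renormalization nor compensated compactness. The original proof tacitly
assumes initial data in $H^1(\Omega)'$, and an example shows that the
integrability asserted there can fail otherwise. We recover it under this
assumption. Without the assumption, we still obtain weak solutions, with
smaller integrability exponents.
\end{abstract}

\keywords{Cross-diffusion, energy transport, weak solutions, nonlocal
approximation, duality estimate.}

\subjclass[2020]{35K51, 35K65, 35Q79.}

\maketitle

\section{Introduction}

We study the global solvability of the cross-diffusion system
\begin{equation}\label{1.eq}
  \pa_t\rho=\Delta p,\quad \pa_t E=\Delta F\quad\mbox{in }\Omega,\ t>0,
\end{equation}
for the density $\rho$ and the temperature $\theta$ of a rarefied gas in a
bounded domain $\Omega\subset\R^3$. Here
$$
  p=\rho\theta,\quad E=\theta+\frac32\rho\theta,\quad
  F=\theta+\frac52\rho\theta^2,
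$$
and the boundary and initial conditions read
\begin{equation}\label{1.bic}
  \na p\cdot\nu=\na F\cdot\nu=0\ \mbox{ on }\pa\Omega,\qquad
  \rho(0)=\rho^0,\ \ E(0)=E^0:=\theta^0+\frac32\rho^0\theta^0\ \mbox{ in }\Omega.
\end{equation}
The model is the formal diffusion limit of a kinetic equation coupled to a heat
equation \cite[Section 2]{FJSZ}. It has the entropy density
\begin{equation}\label{1.h}
  h(\rho,\theta)=\rho\log\rho-\bigg(1+\frac32\rho\bigg)\log\theta,
\end{equation}
where $0\log0=0$ and $h(\rho,0)=+\infty$. Positive smooth solutions satisfy
$$
  \frac{d}{dt}\int_\Omega h\,dx+\int_\Omega\bigg(4|\na\sqrt p|^2
  +\bigg(1+\frac52p\bigg)|\na\log\theta|^2\bigg)dx=0.
$$
There are two obstacles to an existence proof. The approximate problem has to
respect both positivity and this identity. Moreover, the identity does not bound
$\na\rho$, because the system degenerates at $\theta=0$.

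\subsection{State of the art}

Systems like \eqref{1.eq} are known as energy-transport models; see \cite{Jue09}
for their role in semiconductor physics. Uniformly positive definite diffusion
matrices were treated in \cite{DGJ97}, and the variant of \eqref{1.eq} without
background heat conduction in \cite{ZaJu15}. For related models of
heat-conducting mixtures, we refer to \cite{Geo26,GeJu24}.

The only existence proof for \eqref{1.eq}--\eqref{1.bic} that we know of is due
to Favre, J\"ungel, Schmeiser, and Zamponi \cite{FJSZ}. They discretize in time,
add several regularizing terms, and apply the Leray--Schauder theorem. Three
limits follow. The second requires a nonlinear discrete Aubin--Lions lemma, and
the third a renormalized mass balance and the div-curl lemma. We take from
\cite{FJSZ} the entropy \eqref{1.h} and the idea of combining it with an
$H^{-1}$ estimate, but we use none of the results proved there.

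Our other tools also have precedents. The $H^{-1}$ (or duality) estimate goes
back to Pierre and Schmitt \cite{PiSc97}. It was combined with entropies, and
applied to sums of cross-diffusion equations, in \cite{DLM14,LeMo17}. Galiano and
Velasco \cite{GaVe19,GaVe21} replaced the Laplacian by an integral operator in
the Shigesada--Kawasaki--Teramoto model and passed to the local limit; theirs is
the scheme closest to ours. Another entropy-preserving nonlocal scheme is due to
Dietert and Moussa \cite{DiMo21}. Our compactness argument is an elementary
instance of the tightness principle of Rossi and Savar\'e \cite{RoSa03}, together
with a spectral analog of a criterion from \cite{BBM01}. The truncation in
Section \ref{sec.L1} is in the spirit of Boccardo and Gallou\"et \cite{BoGa89}.

\subsection{Mathematical key ideas}

The first idea is to leave the nonlinearities untouched and to replace $\Delta$
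by the bounded operator $(e^{\eps\Delta}-I)/\eps$. The resulting problem is solved
by the Picard--Lindel\"of theorem. It dissipates the entropy because of a
two-point inequality, \eqref{twopoint} below, which amounts to $e^s\ge1+s$.

The second idea is to apply the $H^{-1}$ method just once, to the sum of the two
equations. As there are no regularizing terms, there are no error terms, and
all the higher integrability follows from one identity.

The third idea is to prove compactness at fixed times. If the dissipation stays
bounded at some time $t$, then $\sqrt p$ and $\log\theta$ converge a.e.\ along a
subsequence. Hence so does $\rho=p\,e^{-\log\theta}$, and no gradient bound for
$\rho$ is needed. The times of large dissipation form a set of small measure.

\subsection{Main result}

Set $\Omega_T=\Omega\times(0,T)$, $q'=q/(q-1)$, and
$$
  X_q=\{\psi\in W^{2,q}(\Omega):\na\psi\cdot\nu=0\mbox{ on }\pa\Omega\}.
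$$
A function $f\in L^1(\Omega)$ is said to belong to $H^1(\Omega)'$ if
$|\int_\Omega f\psi\,dx|\le C\|\psi\|_{H^1(\Omega)}$ for all bounded
$\psi\in H^1(\Omega)$. This holds, for instance, if $f\in L^{6/5}(\Omega)$.

\begin{theorem}[Existence of weak solutions]\label{thm.ex}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^{1,1}$ and let $T>0$.
Assume that $\rho^0,\theta^0\ge0$ and
$\rho^0,\theta^0,\rho^0\theta^0,h(\rho^0,\theta^0)\in L^1(\Omega)$. Put $q=4$ if
\begin{equation}\label{H}
  \rho^0,\ E^0\in H^1(\Omega)',\tag{H}
\end{equation}
and $q=6$ otherwise. Then there are functions $\rho\ge0$ and $\theta>0$ a.e.\ in
$\Omega_T$ with
\begin{align*}
  &\rho,\ \theta,\ E,\ \rho\log\rho\in L^\infty(0,T;L^1(\Omega)),\quad
  \sqrt{\rho\theta},\ \log\theta\in L^2(0,T;H^1(\Omega)),\\
  &\na(\rho\theta),\ F\in L^{q'}(\Omega_T),\quad
  \pa_t\rho\in L^{q'}(0,T;W^{1,q}(\Omega)'),\quad \pa_tE\in L^{q'}(0,T;X_q'),
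\end{align*}
such that, for all $\psi_1\in L^q(0,T;W^{1,q}(\Omega))$ and
$\psi_2\in L^q(0,T;X_q)$,
\begin{align}
  \int_0^T\langle\pa_t\rho,\psi_1\rangle dt
  +\int_{\Omega_T}\na(\rho\theta)\cdot\na\psi_1\,dxdt&=0,\label{weak.1}\\
  \int_0^T\langle\pa_tE,\psi_2\rangle dt
  -\int_{\Omega_T}\bigg(\theta+\frac52\rho\theta^2\bigg)\Delta\psi_2\,dxdt&=0.
  \label{weak.2}
\end{align}
Moreover, $\rho,E\in C([0,T];W^{1,4}(\Omega)')$, $\rho(0)=\rho^0$, $E(0)=E^0$,
and mass and energy are conserved:
$$
  \langle\rho(t),1\rangle=\int_\Omega\rho^0dx,\quad
  \langle E(t),1\rangle=\int_\Omega E^0dx\quad\mbox{for all }t\in[0,T].
$$
If \eqref{H} holds, then in addition
\begin{equation}\label{1.high}
  E\in L^2(\Omega_T),\quad \rho\theta^2\in L^{3/2}(\Omega_T).
\end{equation}
\end{theorem}

The case $q=4$ is \cite[Theorem 1]{FJSZ}, with the time exponent for $\pa_tE$
improved from $6/5$ to $4/3$ and with three corrections to the printed statement.
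(We refer throughout to the arXiv version.)
\begin{itemize}
\item Condition \eqref{H} is not listed in \cite{FJSZ}. It is used there in the
proof of Lemma 3, where the initial $H^{-1}$ norms $J_1$ and $J_2$ are treated as
bounded. Without it the statement is false, as Proposition \ref{prop.ex} shows.
The case $q=6$ provides weak solutions for all the remaining data admitted in
\cite{FJSZ}.
\item The test functions in \eqref{weak.2} must satisfy the Neumann condition.
Otherwise $\psi_2=|x|^2$ would exclude even the constant solutions. Accordingly,
$\pa_tE$ acts on $X_4$. It is the restriction of
$\psi\mapsto\int_\Omega F\Delta\psi\,dx$, which is the element of
$L^{6/5}(0,T;W^{2,4}(\Omega)')$ appearing in \cite{FJSZ}.
\item The factor $3/2$ in the weak mass balance of \cite{FJSZ} is a misprint. It
occurs neither in \eqref{1.eq} nor in the approximate equations used there.
\end{itemize}

Section \ref{sec.counter} contains the counterexample, and Theorem \ref{thm.ex}
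is proved in Section \ref{sec.ex}. The two sections are independent. Under
\eqref{H}, the proof ends with Section \ref{sec.lim}.

\section{A counterexample for integrable data}\label{sec.counter}

We show that \eqref{H} cannot simply be dropped from \eqref{1.high}. We do not
claim that it is the weakest possible condition.

\begin{proposition}[Failure of higher integrability]\label{prop.ex}
Let $\{|x|<R\}\subset\Omega$ with $R<1/2$. Let $\rho^0=1$, and let
$\theta^0=|x|^{-3}|\log|x||^{-5/4}$ for $|x|<R$ and $\theta^0=1$ elsewhere. Then
$\theta^0$ and $h(\rho^0,\theta^0)$ are integrable, but no nonnegative pair
$(\rho,\theta)$ satisfies \eqref{1.high}, \eqref{weak.2}, and $E(0)=E^0$.
\end{proposition}

\begin{proof}
We have $\int_{\{|x|<r\}}\theta^0dx=16\pi|\log r|^{-1/4}$ for $r\le R$, and
$h(1,\theta^0)=-\frac52\log\theta^0$ is integrable. Suppose that such a pair
exists. Then $F\in L^{3/2}(\Omega_T)$, because $\theta\le E$.

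Fix a nonnegative $\chi\in C_0^\infty(\Omega\times[0,T))$ that equals one near
the origin and is supported in $\{|x|^6+t^2<1/2\}$. For small $r>0$, let
$\sigma=|x|^6+t^2+r^6$ and $\psi=-\chi\log\sigma\ge0$. Since
$|\pa_t\psi|\le C\sigma^{-1/2}$ and $|\Delta\psi|\le C\sigma^{-1/3}$,
$$
  \int_{\Omega_T}\big(|\pa_t\psi|^2+|\Delta\psi|^3\big)dxdt
  \le C\int_{\{|x|<1\}}\int_0^\infty\frac{dtdx}{\sigma}\le C|\log r|.
$$
By \eqref{weak.2} and H\"older's inequality,
$$
  \int_\Omega E^0\psi(\cdot,0)\,dx
  =-\int_{\Omega_T}(E\pa_t\psi+F\Delta\psi)\,dxdt\le C|\log r|^{1/2}.
$$
The left-hand side is at least
$|\log(2r^6)|\int_{\{|x|<r\}}\theta^0dx\ge|\log r|^{3/4}$. This is a
contradiction as $r\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We write $\|\cdot\|_r$ for the norm in $L^r(\Omega)$ and $\bar f$ for the mean
value of $f$ over $\Omega$. Constants $C$ may depend on $\Omega$, $T$, and the
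data, but not on the parameter $\eps\in(0,1)$.

Our unknown is $u=(\rho,E)$. Since $\theta=E/(1+\frac32\rho)$, the map
$\Phi(u):=(p,F)$ is smooth on $(0,\infty)^2$. We also set
$$
  v=\rho+E,\quad w=p+F=p+\theta+\frac52p\theta.
$$
From $E=\theta+\frac32p$ and $E^2\ge6p\theta$, we obtain
\begin{equation}\label{alg}
  \frac23E\le w\le E+E^2,\qquad w^{3/2}\le3+2vw.
\end{equation}
For the last inequality, use $w\le2$ if $E\le1$, and $w\le2E^2$ if $E>1$.

\subsection{Approximation of the Laplacian}

We need the following standard properties of the Neumann heat semigroup
$S_t=e^{t\Delta}$ on a bounded Lipschitz domain \cite[Chapters 1--2]{Dav89}. It is
a strongly continuous contraction semigroup on $L^r(\Omega)$ for $1\le r<\infty$.
For $t>0$, it has a bounded symmetric kernel $k_t\ge0$ with
$\int_\Omega k_t(x,y)dy=1$. There is an orthonormal basis $(e_j)_{j\ge0}$ of
$L^2(\Omega)$ consisting of bounded Neumann eigenfunctions of $-\Delta$, with
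eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots\to\infty$. Set
$\widehat f(j)=\int_\Omega fe_jdx$. A function $f\in L^2(\Omega)$ lies in
$H^1(\Omega)$ if and only if $\sum_j\lambda_j\widehat f(j)^2<\infty$, and then the
sum equals $\|\na f\|_2^2$.

The operator
$$
  A_\eps=\frac1\eps(S_\eps-I)
$$
is bounded on $L^\infty(\Omega)$ and on $L^2(\Omega)$, is symmetric, and
annihilates constants. For $\psi\in X_q$,
\begin{equation}\label{cons}
  A_\eps\psi=\frac1\eps\int_0^\eps S_s\Delta\psi\,ds\to\Delta\psi
  \quad\mbox{in }L^q(\Omega)\mbox{ as }\eps\to0.
\end{equation}
The eigenvalues of $-A_\eps$ are
$\lambda_{j,\eps}=(1-e^{-\eps\lambda_j})/\eps\le\lambda_j$. They are nondecreasing
in $j$ and tend to $\lambda_j$ as $\eps\to0$. The inequality $e^s\ge1+s$ gives
\begin{equation}\label{eig}
  \frac{1}{\lambda_{j,\eps}}-\eps=\frac{e^{-\eps\lambda_j}}{\lambda_{j,\eps}}
  \le\frac1{\lambda_j}\quad\mbox{for }j\ge1.
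\end{equation}
The form $Q_\eps(f,g)=-\int_\Omega gA_\eps f\,dx$ has the two representations
\begin{align}
  Q_\eps(f,g)&=\frac1{2\eps}\int_\Omega\int_\Omega k_\eps(x,y)
  \big(f(x)-f(y)\big)\big(g(x)-g(y)\big)dxdy\label{form}\\
  &=\sum_{j\ge1}\lambda_{j,\eps}\widehat f(j)\widehat g(j),\nonumber
\end{align}
and we abbreviate $Q_\eps(f)=Q_\eps(f,f)$.

\begin{lemma}[Compactness in space]\label{lem.comp}
Let $\eps_n\to0$, and let $f_n\in L^2(\Omega)$ satisfy $\sup_n\|f_n\|_1<\infty$
and $Q_{\eps_n}(f_n)\le M$. Then a subsequence converges in $L^2(\Omega)$ and
a.e.\ to some $f\in H^1(\Omega)$ with $\|\na f\|_2^2\le M$.
\end{lemma}

\begin{proof}
For each $j$, the sequence $\widehat f_n(j)$ is bounded, so all coefficients
converge along a diagonal subsequence. By \eqref{eig},
$\sum_{j\ge J}\widehat f_n(j)^2\le M(\eps_n+1/\lambda_J)$ for $J\ge1$. Hence the
subsequence is Cauchy in $L^2(\Omega)$, and a further one converges a.e. Fatou's
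lemma gives $\sum_j\lambda_j\widehat f(j)^2\le M$.
\end{proof}

We also recall why $X_q$ is dense in $W^{1,q}(\Omega)$, and hence in
$C(\overline\Omega)$. Let $\psi\in C^\infty(\overline\Omega)$. By the trace
theorem for $C^{1,1}$ domains \cite[Theorem 1.5.1.2]{Gri85}, there is
$\chi\in W^{2,q}(\Omega)\subset C^1(\overline\Omega)$ with $\chi=0$ and
$\na\chi\cdot\nu=\na\psi\cdot\nu$ on $\pa\Omega$. Then
$\psi-\delta\arctan(\chi/\delta)$ lies in $X_q$. It tends to $\psi$ in
$W^{1,q}(\Omega)$ as $\delta\to0$, by dominated convergence, since $\na\chi=0$
a.e.\ on $\{\chi=0\}$.

\subsection{Solution of the approximate problem}

With $u^0=(\rho^0,E^0)$, we consider
\begin{equation}\label{ap}
  \pa_tu=A_\eps\Phi(u),\quad u(0)=u^0_\eps:=(1-\eps)S_\eps u^0+\eps(1,1).
\end{equation}
Both components of $u^0_\eps$ are bounded and at least $\eps$, and
$u^0_\eps\to u^0$ in $L^1(\Omega)^2$.

\begin{lemma}[Global approximate solution]\label{lem.ode}
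Problem \eqref{ap} has a solution $u\in C^1([0,T];L^\infty(\Omega)^2)$ whose
components have positive lower bounds. The integrals $\int_\Omega\rho\,dx$ and
$\int_\Omega E\,dx$ are constant in time.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{ap} is bounded and Lipschitz continuous on each
subset $\{1/R\le\rho,E\le R\}$ of $L^\infty(\Omega)^2$. The Picard--Lindel\"of
theorem gives a local solution, which can be continued as long as it stays in one
of these sets. The two integrals are conserved, since
$\int_\Omega A_\eps f\,dx=0$.

We have $0\le p\le E$ and $0\le F\le(1+E)E$, and the kernel $k_\eps$ is bounded.
Therefore
$$
  \pa_t\rho\le\eps^{-1}S_\eps p\le C(\eps),\quad
  \pa_tE\le\eps^{-1}S_\eps F\le C(\eps)(1+\|E\|_\infty).
$$
By Gronwall's lemma, $\rho$ and $E$ remain bounded up to time $T$. Then the
inequalities $\pa_t\rho\ge-\eps^{-1}E\rho$ and $\pa_tE\ge-\eps^{-1}(1+E)E$ give
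positive lower bounds.
\end{proof}

\subsection{Uniform estimates}

Let $u$ be the solution from Lemma \ref{lem.ode}.

\begin{lemma}[Entropy estimate]\label{lem.ent}
We have
$$
  \sup_{0\le t\le T}\int_\Omega\big(\rho+E+|\rho\log\rho|+|\log\theta|\big)dx
  +\int_0^T\big(Q_\eps(\sqrt p)+Q_\eps(\log\theta)\big)dt\le C.
$$
\end{lemma}

\begin{proof}
Regard $h$ as a function of $u$. With $b=1+\frac32\rho$, it equals
$\rho\log\rho+b\log(b/E)$, which is convex. By Jensen's inequality,
$\int_\Omega h(u^0_\eps)dx\le C$. The partial derivatives are
$\pa_\rho h=\log p-\frac52\log\theta+\frac52$ and $\pa_Eh=-1/\theta$, so
$$
  -\frac{d}{dt}\int_\Omega h\,dx
  =Q_\eps\Big(p,\log p-\frac52\log\theta\Big)+Q_\eps\Big(F,-\frac1\theta\Big).
$$
We insert \eqref{form}, mark the values at $y$ by a star, and set
$s=\log(\theta/\theta_*)$. Since $F=\theta+\frac52p\theta$, the factor
multiplying $k_\eps(x,y)/(2\eps)$ is
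\begin{align}
  &(p-p_*)\Big(\log\frac p{p_*}-\frac52s\Big)
  +(F-F_*)\Big(\frac1{\theta_*}-\frac1\theta\Big)\nonumber\\
  &\quad=(p-p_*)\log\frac p{p_*}+(e^s-2+e^{-s})
  +\frac52p(e^s-1-s)+\frac52p_*(e^{-s}-1+s)\label{twopoint}\\
  &\quad\ge4(\sqrt p-\sqrt{p_*})^2+s^2.\nonumber
\end{align}
Thus $\frac{d}{dt}\int_\Omega h\,dx+4Q_\eps(\sqrt p)+Q_\eps(\log\theta)\le0$. The
lemma follows from the conservation laws and
$$
  h+E=\rho\log\rho+b(\theta-\log\theta)\ge|\rho\log\rho|-1+|\log\theta|.\qedhere
$$
\end{proof}

Adding the two equations in \eqref{ap} gives $\pa_tv=A_\eps w$, and $\bar v\le C$
is constant in time. The potential
$\Psi=\sum_{j\ge1}\widehat v(j)e_j/\lambda_{j,\eps}\in C^1([0,T];L^2(\Omega))$
satisfies
\begin{equation}\label{pot}
  -A_\eps\Psi=v-\bar v,\quad \pa_t\Psi=\bar w-w.
\end{equation}
Let $\Psi^0=\Psi(0)$ and $v^0=\rho^0+E^0$. The choice of $u^0_\eps$ and
\eqref{eig} imply that
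\begin{equation}\label{pot0}
  \big|\widehat{\Psi^0}(j)\big|
  \le\frac{e^{-\eps\lambda_j}}{\lambda_{j,\eps}}\big|\widehat{v^0}(j)\big|
  \le\frac{1}{\lambda_j}\big|\widehat{v^0}(j)\big|\quad\mbox{for }j\ge1.
\end{equation}

\begin{lemma}[Higher integrability]\label{lem.dual}
If \eqref{H} holds, then $\int_{\Omega_T}(w^{3/2}+E^2)\,dxdt\le C$.
\end{lemma}

\begin{proof}
Testing $v^0\in H^1(\Omega)'$ with
$\sum_{j=1}^J\widehat{v^0}(j)e_j/\lambda_j$ shows that
$\sum_{j\ge1}\widehat{v^0}(j)^2/\lambda_j<\infty$. By \eqref{pot0}, this sum
bounds $Q_\eps(\Psi^0)$. By \eqref{pot},
$$
  \frac12\frac{d}{dt}Q_\eps(\Psi)=\int_\Omega(v-\bar v)(\bar w-w)\,dx
  =\bar v\int_\Omega w\,dx-\int_\Omega vw\,dx.
$$
Hence $\int_{\Omega_T}vw\,dxdt\le C+C\int_{\Omega_T}w\,dxdt$. Since
$w^{3/2}\le3+2vw$, Young's inequality absorbs the last integral. So $vw$ and
$w^{3/2}$ are bounded in $L^1(\Omega_T)$, and so is $E^2\le\frac32vw$.
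\end{proof}

Without \eqref{H}, Lemma \ref{lem.L1} below bounds $w$ in $L^{6/5}(\Omega_T)$. In
both cases, \eqref{alg} gives
\begin{equation}\label{flux}
  \|E\|_{L^{q'}(\Omega_T)}+\|\Phi(u)\|_{L^{q'}(\Omega_T)}\le C.
\end{equation}

\subsection{Limit $\eps\to0$}\label{sec.lim}

We now denote the solution to \eqref{ap} by $u_\eps$. For $\psi\in X_q$ and
$0\le s\le t\le T$, it satisfies, componentwise,
\begin{equation}\label{ap.weak}
  \int_\Omega\big(u_\eps(t)-u_\eps(s)\big)\psi\,dx
  =\int_s^t\int_\Omega\Phi(u_\eps)A_\eps\psi\,dxd\tau.
\end{equation}

{\em Step 1: Weak convergence at every time.}
By \eqref{cons} and \eqref{flux}, the right-hand side of \eqref{ap.weak} is at
most $C|t-s|^{1/q}\|\Delta\psi\|_q$ in modulus. Moreover, $u_\eps(t)$ is bounded
in $L^1(\Omega)^2$, and $X_q$ is dense in $C(\overline\Omega)$. Let $\M$ be the
space of finite $\R^2$-valued measures on $\overline\Omega$. The Arzel\`a--Ascoli
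theorem gives a sequence $\eps_n\to0$ and a bounded, weakly* continuous map
$u:[0,T]\to\M$ such that $u_n:=u_{\eps_n}$ satisfies
$$
  u_n(t)\rightharpoonup^*u(t)\quad\mbox{in }\M\mbox{ for every }t\in[0,T].
$$
In particular, $u(0)=u^0$, and mass and energy are conserved. As
$W^{1,4}(\Omega)$ embeds compactly into $C(\overline\Omega)$, the components of
$u$ belong to $C([0,T];W^{1,4}(\Omega)')$.

{\em Step 2: Strong convergence.}
Define
$$
  d_n(t)=\|u_n(t)-u(t)\|_\M,\quad
  D_n(t)=Q_{\eps_n}\big(\sqrt{p_n(t)}\big)+Q_{\eps_n}\big(\log\theta_n(t)\big)
  +\|E_n(t)\|_{q'}^{q'}.
$$
The function $d_n$ is lower semicontinuous, hence measurable. We have $d_n\le C$
and, by Lemma \ref{lem.ent} and \eqref{flux}, $\int_0^TD_ndt\le C$.

Fix $t$ and $M>0$, and take any subsequence with $D_n(t)\le M$. By Lemmas
\ref{lem.comp} and \ref{lem.ent}, along a further subsequence, $\sqrt{p_n(t)}$ and
$\log\theta_n(t)$ converge a.e.\ to finite limits. Then
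$$
  \rho_n(t)=p_n(t)e^{-\log\theta_n(t)}\quad\mbox{and}\quad
  E_n(t)=e^{\log\theta_n(t)}+\frac32p_n(t)
$$
converge a.e.\ too. Both sequences are equi-integrable, the first by the bound on
$\rho_n\log\rho_n$ and the second because $D_n(t)\le M$. By Vitali's theorem they
converge in $L^1(\Omega)$, and by Step 1 the limit is $u(t)$.

This proves that $d_n(t)1_{\{D_n(t)\le M\}}\to0$ for every $t$. Dominated
convergence and Chebyshev's inequality yield
$$
  \limsup_{n\to\infty}\int_0^Td_n\,dt
  \le C\sup_n\operatorname{meas}\{t:D_n(t)>M\}\le\frac CM.
$$
Since $M$ is arbitrary, $(u_n)$ is a Cauchy sequence in $L^1(\Omega_T)^2$, and its
limit agrees with $u(t)$ for a.e.\ $t$. Passing to a subsequence, we have
$u_n\to u=(\rho,E)$ a.e.\ in $\Omega_T$. Consequently,
$\theta_n\to\theta:=E/(1+\frac32\rho)$ and $\Phi(u_n)\to\Phi(u)=(p,F)$ a.e.

{\em Step 3: Regularity of the limit.}
By Fatou's lemma and Lemma \ref{lem.ent}, the functions $\rho$, $E$, $\theta$,
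$\rho\log\rho$, and $\log\theta$ lie in $L^\infty(0,T;L^1(\Omega))$. In
particular, $\theta>0$ a.e. Under \eqref{H}, Fatou's lemma and Lemma
\ref{lem.dual} give \eqref{1.high}.

The function $D=1+\liminf_nD_n$ is integrable on $(0,T)$, again by Fatou's lemma.
For a.e.\ $t$, we apply Lemma \ref{lem.comp} along a subsequence with
$D_n(t)\le D(t)$ and find that
$$
  \|\na\sqrt{p(t)}\|_2^2+\|\na\log\theta(t)\|_2^2\le2D(t).
$$
By Poincar\'e's inequality, $\sqrt p,\log\theta\in L^2(0,T;H^1(\Omega))$.

Under \eqref{H}, we have $\sqrt p\le\sqrt E\in L^4(\Omega_T)$. In general,
$\sqrt p$ lies in $L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$, which is
contained in $L^{10/3}(\Omega_T)$ by the Gagliardo--Nirenberg inequality. In
either case, $\na p=2\sqrt p\,\na\sqrt p\in L^{q'}(\Omega_T)$.

{\em Step 4: The equations.}
The a.e.\ convergence and \eqref{flux} show that
$\Phi(u_n)\rightharpoonup(p,F)$ weakly in $L^{q'}(\Omega_T)^2$. In view of
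\eqref{cons}, we can pass to the limit in \eqref{ap.weak} with $s=0$. For all
$\psi\in X_q$ and $t\in[0,T]$, we obtain
\begin{align*}
  \langle\rho(t)-\rho^0,\psi\rangle&=\int_0^t\int_\Omega p\Delta\psi\,dxd\tau
  =-\int_0^t\int_\Omega\na p\cdot\na\psi\,dxd\tau,\\
  \langle E(t)-E^0,\psi\rangle&=\int_0^t\int_\Omega F\Delta\psi\,dxd\tau.
\end{align*}
The outer terms of the first line agree for all $\psi\in W^{1,q}(\Omega)$, by
density. Since $\na p,F\in L^{q'}(\Omega_T)$, these identities say that
$\pa_t\rho\in L^{q'}(0,T;W^{1,q}(\Omega)')$ and $\pa_tE\in L^{q'}(0,T;X_q')$, and
that \eqref{weak.1}--\eqref{weak.2} hold. This proves Theorem \ref{thm.ex} under
\eqref{H}.

\subsection{Higher integrability for general data}\label{sec.L1}

It remains to prove \eqref{flux} for $q=6$. We return to the solution of
\eqref{ap} and repeat the argument of Lemma \ref{lem.dual} with a truncated
potential.

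\begin{lemma}[Higher integrability without \eqref{H}]\label{lem.L1}
We have $\int_{\Omega_T}w^{6/5}dxdt\le C$.
\end{lemma}

\begin{proof}
{\em Step 1: Bounds for the potential.}
Neumann regularity in $C^{1,1}$ domains \cite[Chapter 2]{Gri85} and the embedding
$H^2(\Omega)\hookrightarrow L^\infty(\Omega)$ give
$\|\psi\|_\infty\le C\|\Delta\psi\|_2$ for finite linear combinations $\psi$ of
the $e_j$, $j\ge1$. Testing $f\in L^1(\Omega)$ with
$\psi=\sum_{j=1}^J\widehat f(j)e_j/\lambda_j^2$, we get
$\sum_{j\ge1}\widehat f(j)^2/\lambda_j^2\le C\|f\|_1^2$. Hence
$\|\Psi^0\|_2\le C$ by \eqref{pot0}, and $\|\Psi-\eps(v-\bar v)\|_2\le C$ by
\eqref{eig}. In particular, $\|\Psi(t)\|_1\le C$ for all $t$.

{\em Step 2: Truncation.}
Let $K\ge1$; the constants below do not depend on $K$. Set
$$
  Z=\min\{\Psi,K\},\quad B=\{\Psi<K\}\subset\Omega_T,\quad
  \Lambda=\int_{\Omega_T}w\,dxdt.
$$
By \eqref{pot} and the chain rule, $\pa_tZ=1_B(\bar w-w)$ and
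$\pa_t(\Psi-K)^+=(1-1_B)(\bar w-w)$. We integrate the second identity and use
$(\Psi^0-K)^+\le(\Psi^0)^2/K$ and $\operatorname{meas}\{\Psi(t)\ge K\}\le C/K$:
\begin{equation}\label{out}
  \int_{\Omega_T\setminus B}w\,dxdt\le\frac CK(1+\Lambda).
\end{equation}

Next, let $\mu=\bar v-A_\eps Z$, so that $\bar\mu=\bar v$. On $B$, we have
$Z=\Psi$ and $S_\eps Z\le S_\eps\Psi$, whence $\mu\ge\bar v-A_\eps\Psi=v$. Outside
$B$, we have $Z=K\ge S_\eps Z$, whence $\mu\ge0$. Therefore
$$
  \frac12\frac{d}{dt}Q_\eps(Z)=\int_\Omega1_B(\mu-\bar v)(\bar w-w)\,dx
  \le2\bar v\int_\Omega w\,dx-\int_\Omega1_Bvw\,dx.
$$
At $t=0$, we have
$Q_\eps(Z)=\int_\Omega Z(\mu-\bar v)\,dx\le K\|v\|_1+\bar v\|\Psi^0\|_1\le CK$.
Together with \eqref{alg}, this gives
\begin{equation}\label{in}
  \int_Bw^{3/2}dxdt\le C(K+\Lambda).
\end{equation}

{\em Step 3: Conclusion.}
By \eqref{out}, \eqref{in}, and H\"older's inequality,
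$\Lambda\le C(1+\Lambda)/K+C(K+\Lambda)^{2/3}$. Fixing $K$ large, we infer that
$\Lambda\le C$. For $L\ge1$, we now choose $K=L^{1/4}$ in \eqref{out} and
\eqref{in}:
$$
  \int_{\{w>L\}}w\,dxdt\le\frac CK+\frac{CK}{L^{1/2}}\le CL^{-1/4}.
$$
Multiplying by $L^{-4/5}$ and integrating over $L\in(1,\infty)$ yields
$\int_{\{w>1\}}(w^{6/5}-w)\,dxdt\le C$. This proves the lemma and completes the
proof of Theorem \ref{thm.ex}.
\end{proof}

\end{document}
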